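\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\usepackage{bm}

\begin{document}
\title{Optimal input states for orbital angular momentum-enhanced phase estimation with parity detection and photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best sensitivity that any input state can reach in a lossy Mach-Zehnder interferometer with orbital angular momentum (OAM) and parity detection at one port. For symmetric transmittance $T$, topological charge $L$ and mean photon number $N$, the largest Fisher information is $L^2C(T)[N-O(1)]$, where $C(T)$ is given exactly by a tridiagonal eigenvalue problem. Asymmetric loss only adds a known factor. Nonclassical light can beat coherent light if and only if $T>2/3$. Above this threshold the input that attains $C(T)$ is non-Gaussian. A coherent beam combined with a Yurke-Stoler cat state gives at least a fraction $2T-1$ of the optimal information per photon, and at low loss it gives $3.09$ times that of the best Gaussian input. In contrast, photon-added and photon-subtracted two-mode squeezed states with equal orders in both modes have a sensitivity floor independent of $N$. At $50\%$ loss the optimum is $\Delta\theta=\sqrt{2/N}/L$, which improves on all of these states by at least a factor $\sqrt{3N/2}$.
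\end{abstract}
\maketitle

\section{Introduction}

The Mach-Zehnder interferometer (MZI) is the standard setting in which nonclassical light is used to pass the shot-noise limit (SNL)~\cite{Caves}. Parity detection is a popular readout for it. Without loss, parity saturates the quantum Cram\'er-Rao bound for the two-mode squeezed vacuum (TMSV)~\cite{Anisimov} and for coherent light mixed with squeezed vacuum~\cite{Sesh}. A single lost photon flips the parity, however, and the resulting fragility has been documented for entangled number states~\cite{GaoLee} and for Gaussian states~\cite{ZYW,Gard,Oh,Wildfeuer}. The limit for unrestricted detection is known. With symmetric transmittance $T$, the Fisher information on the relative phase is at most $TN/(1-T)$~\cite{KD,Escher}, and squeezed light approaches this value~\cite{DBS}. This limit does not tell us what parity detection can achieve.

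Non-Gaussian states and orbital angular momentum (OAM) have both been proposed as remedies. OAM multiplies the phase shift by the topological charge~\cite{ZhangOAM,ZhangCoh}. Chen \emph{et al.}~\cite{Chen} combined it with photon addition and subtraction on the TMSV. They reported that these states tolerate loss better than the TMSV, that balanced loss is preferable, and that the sensitivity can pass $1/N$ at $50\%$ loss. Other work treats photon catalysis~\cite{Zhao} and heralded inputs to SU(1,1) interferometers~\cite{Guo}, or evaluates parity for numerically optimized single-mode probes~\cite{Maliakal}. Optimizing the probe for a fixed measurement is an established viewpoint~\cite{Durkin}. To our knowledge, however, neither the optimum over all inputs nor the loss threshold has been found for the lossy parity MZI.

Here we solve this optimization for the interferometer of Ref.~\cite{Chen}. We obtain a bound for every input and a state that attains it up to a fixed number of photons. The bound shows that a quantum advantage exists exactly when the mean transmittance exceeds $2/3$. We give a simple, nearly optimal non-Gaussian input and prove that it outperforms all Gaussian inputs at low loss. We also prove that the states of Ref.~\cite{Chen} fall short of the optimum by a factor that grows without bound with $N$. All results are analytic, and their proofs are in the Appendices.

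\section{Phase estimation protocol with arbitrary input state and OAM}

\subsection{The MZI system and its parity signal}

The input is any state of the modes $a$ and $b$, pure or mixed, with finite mean total photon number $N$. A 50:50 beam splitter (BS) produces the arm modes $\hat c=(\hat b+i\hat a)/\sqrt2$ and $\hat d=(\hat b-i\hat a)/\sqrt2$. Dove prisms shift their phases by $\mp\varphi/2$, where $\varphi=L\theta$ and $L$ is the topological charge. (If a convention with $\varphi=2L\theta$ is used, replace $L$ by $2L$ throughout.) The arms have transmittances $T_a,T_b>0$. They are recombined on a second 50:50 BS, and the parity $\hat\Pi$ of one output is recorded. We write
\begin{equation}
T=\frac{T_a+T_b}{2},\qquad v=\frac{\sqrt{T_aT_b}}{T},\qquad q=1-2T,
\end{equation}
and assume $T<1$. We also use $\epsilon=1-T$ and $s=|q|$. Symmetric noise corresponds to $v=1$.

Define $\chi$ by $\cos^2\chi=T_a/2T$, so that $v=\sin2\chi$. Introduce the orthonormal modes
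\begin{align}
\hat f&=\cos\chi\,e^{-i\varphi/2}\hat c+\sin\chi\,e^{i\varphi/2}\hat d,\nonumber\\
\hat g&=-i\left(\sin\chi\,e^{-i\varphi/2}\hat c-\cos\chi\,e^{i\varphi/2}\hat d\right).\label{modes}
\end{align}
For symmetric noise and $\theta=0$, these are simply $\hat f=\hat b$ and $\hat g=\hat a$. In general they differ from the input ports by a passive transformation. With $\hat n=\hat f^\dagger\hat f$, the parity signal and its slope are (Appendix~\ref{aA})
\begin{equation}
P=\langle q^{\hat n}\rangle,\qquad
\partial_\varphi P=-2Tv\,{\rm Re}\langle \hat g^\dagger q^{\hat n}\hat f\rangle.\label{signal}
\end{equation}
The Fisher information of the two outcomes, and the sensitivity per shot, are
\begin{equation}
F=\frac{L^2(\partial_\varphi P)^2}{1-P^2},\qquad \Delta\theta=\frac1{\sqrt F}.\label{F}
\end{equation}
Where $|P|=1$, $F$ is understood as a limit in $\theta$. We denote by $F_{\max}(N)$ the supremum of $F$ over all working points and all inputs with mean photon number $N$.

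\subsection{The optimal sensitivity and the optimal state}

For a state $\sigma$ of the single mode $f$, other than the vacuum, let
\begin{equation}
p={\rm Tr}[\sigma q^{\hat n}],\quad w=2T\,{\rm Tr}[\sigma q^{\hat n}\hat f],\quad R(\sigma)=\frac{|w|^2}{1-p^2}.\label{R}
\end{equation}
Suppose $g$ is in a coherent state $|\alpha\rangle$ whose phase is that of $w$, and $f$ is in the state $\sigma$. Then Eq.~(\ref{signal}) gives exactly
\begin{equation}
F=L^2v^2|\alpha|^2R(\sigma).\label{product}
\end{equation}
This is the familiar dark-port arrangement~\cite{Caves,Wu}. Our first result is that no two-mode state, however entangled, does better per photon. Define $C(T)=\sup_\sigma R(\sigma)$.

\textbf{Result 1.} \emph{Every input obeys, at every working point,}
\begin{equation}
F\le L^2v^2C(T)\,N.\label{main}
\end{equation}
\emph{The constant is}
\begin{equation}
C(T)=\max_{-1\le t\le1}\|J(t)\|^2,\label{CJ}
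\end{equation}
\emph{where $J(t)$ is the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $j_n\ge0$, $n=0,1,\dots$, given by}
\begin{equation}
j_n^2=\frac{T^2(n+1)\,q^{2n}\,(1-t^2)}{(1-tq^n)(1-tq^{n+1})}.\label{jn}
\end{equation}
\emph{One always has $C\ge T$. If $C>T$, then $C$ is attained by a pure state $\psi^\star$ with finite mean photon number $n^\star$, and for $N>n^\star$,}
\begin{equation}
C\,(N-n^\star)\le\frac{F_{\max}(N)}{L^2v^2}\le C\,N.\label{sandwich}
\end{equation}

The Fock amplitudes of $\psi^\star$ solve
\begin{multline}
\sqrt C\,(1-tq^n)\psi_n=T\sqrt{1-t^2}\\
\times\left(\sqrt n\,q^{n-1}\psi_{n-1}+\sqrt{n+1}\,q^n\psi_{n+1}\right),\label{rec}
\end{multline}
where $t$ is a maximizer in Eq.~(\ref{CJ}) and the first term in the bracket is absent for $n=0$. The state $\psi^\star$ depends on $T$ alone. All additional photons go into the coherent beam.

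\section{The effect of photon loss and the role of OAM}

\subsection{The threshold for symmetric and asymmetric noise}

For a coherent state $|\beta\rangle$ of mode $f$, Eq.~(\ref{R}) gives $R=Tu/(e^u-1)$ with $u=4T|\beta|^2$. This is at most $T$ and tends to $T$ as $\beta\to0$. The Fisher information is convex in the state, so the best value for classical light in this apparatus is
\begin{equation}
F_{\rm SNL}=L^2v^2TN.\label{SNL}
\end{equation}

To exceed it we use the Yurke-Stoler cat state~\cite{YS},
\begin{equation}
|{\rm cat}_\beta\rangle=\frac{e^{-i\pi/4}|i\beta\rangle+e^{i\pi/4}|-i\beta\rangle}{\sqrt2},\qquad\beta>0,\label{cat}
\end{equation}
which has mean photon number $\beta^2$. Cat states are well-known probes of small displacements~\cite{Munro,Grochowski} and have been considered as dark-port inputs~\cite{Gorshenin}. What we add is their near optimality for this readout. Equations~(\ref{R}) and (\ref{product}) give
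\begin{equation}
F_{\rm cat}=L^2v^2(N-\beta^2)\,
\frac{4T^2\beta^2e^{-4\epsilon\beta^2}}{1-e^{-4T\beta^2}}.\label{Fcat}
\end{equation}

\textbf{Result 2.} \emph{For $T\le2/3$ one has $C(T)=T$, so $F_{\max}(N)=F_{\rm SNL}$ for every $N$. For $T>2/3$,}
\begin{gather}
C(T)\ge T\exp\left[\frac{3(3T-2)^2}{2T^2}\right]>T,\label{above}\\
\frac{T^2}{e(1-T)}<C(T)\le\frac{T^2}{e(1-T)(2T-1)}.\label{bracket}
\end{gather}
\emph{Both lower bounds are achieved by cat states. The one in Eq.~(\ref{bracket}) uses $\beta^2=1/(4\epsilon)$.}

The threshold $T=2/3$ is therefore sharp. Above it, the cat input beats the SNL for all sufficiently large $N$. At or below it, no state preparation can do so.

By Eq.~(\ref{bracket}), the cat state gives at least a fraction $2T-1$ of the optimal information per photon, which is $90\%$ at $5\%$ loss. Moreover $(1-T)C\to1/e$ as $T\to1$. At low symmetric loss, parity detection can thus retain a fraction $1/e$ of the unrestricted limit of Refs.~\cite{KD,Escher}, and no more.

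Asymmetry enters Eq.~(\ref{main}) only through $v^2=4T_aT_b/(T_a+T_b)^2$. At fixed total loss, balancing the arms therefore maximizes the optimal information per photon. This extends an observation made for particular states in Ref.~\cite{Chen} to the optimum over all states.

\subsection{What OAM can recover at 50\% photon loss}

We call $\sum_nc_n|n,n\rangle_{ab}$ a twin-number state. This family contains the TMSV and every state obtained from it by adding and subtracting equal numbers of photons in the two modes, in any sequence. In particular, it contains the PA, PS, PAS and PSA states analyzed in Ref.~\cite{Chen}, at every order.

\textbf{Result 3.} \emph{For each $T<1$ there is a finite constant $K(T)$ such that every twin-number state obeys}
\begin{equation}
F\le L^2v^2K(T),\label{floor}
\end{equation}
\emph{for all $N$ and $\theta$. One can take $K(1/2)=1/3$.}

For these states, neither stronger squeezing nor higher-order operations can push $\Delta\theta$ below a fixed floor. The loss settings compared in Fig.~7 of Ref.~\cite{Chen} all have $T_a+T_b=1$, that is, $T=1/2$. There Results 2 and 3 give
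\begin{equation}
\Delta\theta_{\rm opt}=\frac1{Lv}\sqrt{\frac2N},\qquad
\Delta\theta_{\rm twin}\ge\frac{\sqrt3}{Lv}.\label{half}
\end{equation}
The optimum is better by at least a factor $\sqrt{3N/2}$. It is approached by coherent light near the dark fringe. That scheme is known~\cite{ZhangCoh}; the new statement is that no input improves on it.

For symmetric $50\%$ loss, a sensitivity below $1/N$ is possible exactly when $N<L^2/2$. At $L=21$ this means $N<220.5$, compared with the range $N<15$ reported in Ref.~\cite{Chen}. (In our conventions Eq.~(\ref{half}) limits twin-number states to $N<12.2$. We have not traced this small difference.) Since $L$ rescales the SNL and the optimum equally, crossing the line $1/N$ in this way is not a quantum advantage, and OAM does not move the threshold.

Recording the parity of both outputs does move the threshold, but not far enough to help at $50\%$ loss.

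\textbf{Result 4.} \emph{Suppose the noise is symmetric and the parities of both outputs are recorded jointly. For $T\le1/2$, every input has Fisher information at most $L^2TN$. For $T>1/2$, the input $|1,1\rangle$ exceeds this value.}

The usefulness of $|1,1\rangle$ under loss is known~\cite{Datta}. The new part of Result 4 is the bound for all inputs.

\section{Comparison of Gaussian and non-Gaussian states}

We now ask whether non-Gaussianity is needed above the threshold. For a squeezing parameter $r\ge0$, let
\begin{equation}
V_\pm=\epsilon+Te^{\pm2r},\qquad m=\frac{1}{V_+V_-},\label{V}
\end{equation}
and let $h(m)\in(0,1]$ be the solution of $he^{1-h}=m$. Define
\begin{gather}
C_G(T)=T\max_{r\ge0}\frac{h(m)}{V_-},\label{CG}\\
\gamma=\max_{0\le h\le1}h\left(1-he^{1-h}\right)\approx0.11896.\label{gamma}
\end{gather}

\textbf{Result 5.} \emph{Every two-mode Gaussian state, and every mixture of such states, obeys}
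\begin{equation}
F\le L^2v^2C_G(T)\,(N+1),\label{Gbound}
\end{equation}
\emph{and the coefficient $C_G$ is approached as $N\to\infty$. For every $T>2/3$ one has $C_G(T)<C(T)$. In addition,}
\begin{equation}
C_G\le T\left(\frac{\gamma}{\epsilon}+1+T\right),\qquad
\lim_{T\to1}\frac{C}{C_G}=\frac1{e\gamma}\approx3.09.\label{Gexp}
\end{equation}

Whenever parity detection allows any quantum advantage, Gaussian light therefore cannot reach the optimal information per photon. The gap tends to $4.9$~dB at low loss, and the cat state realizes it.

Table~\ref{tab} evaluates the closed-form bounds. At $5\%$ loss, for example, a five-photon cat state together with a coherent beam beats every Gaussian input of the same total $N$ once $N\ge15$. As in Ref.~\cite{Chen}, $N$ counts the photons entering the interferometer and no heralding cost is charged. Such a cost can change the ranking of probes~\cite{Guo}.

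\begin{table}[h]
\caption{Fisher information per photon, in units of $L^2$, for symmetric noise and large $N$. The entries follow from Eqs.~(\ref{SNL}), (\ref{Gexp}) and (\ref{bracket}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$T$ & Coherent & Any Gaussian & Cat state & Any input\\ \hline
0.90 & 0.90 & $\le2.79$ & $\ge2.97$ & $\le3.73$\\
0.95 & 0.95 & $\le4.12$ & $\ge6.64$ & $\le7.38$\\
0.99 & 0.99 & $\le13.75$ & $\ge36.05$ & $\le36.80$
\end{tabular}
\end{ruledtabular}
\end{table}

The photon statistics explain the gain. The cat state has the same Poisson distribution as a coherent state, and hence the same parity signal $p$. Its Fock amplitudes, however, carry the signs $+,+,-,-,\dots$. For $T>1/2$ the factor $q^n$ alternates in sign, and this pattern makes all terms of the slope $w$ add constructively.

\section{Conclusion}

We have found the optimal sensitivity of the lossy, OAM-enhanced MZI with parity detection over all input states. For $T\le2/3$, which includes $50\%$ loss, coherent light is exactly optimal. For $T>2/3$, the optimal information per photon is attained by a coherent beam together with a fixed non-Gaussian state, and a cat state is a nearly optimal substitute at low loss. No Gaussian input reaches this value, and twin-number states do not even retain shot-noise scaling.

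These statements concern local estimation with pure loss and parity readout. Above the threshold, $C(T)$ is specified by an eigenvalue problem rather than an elementary formula, and $F_{\max}(N)$ is determined up to an additive constant. At $50\%$ symmetric loss, a quantum advantage requires a detector that records more than the output parities.

\appendix

\section{Derivation of the parity signal and the optimal sensitivity}\label{aA}

\emph{Signal.} The detected mode is
\[
\frac{\sqrt{T_a}\,e^{-i\varphi/2}\hat c+\sqrt{T_b}\,e^{i\varphi/2}\hat d}{\sqrt2}=\sqrt T\hat f
\]
plus loss modes in the vacuum. The parity of a mode $\hat o$ is $:\!e^{-2\hat o^\dagger\hat o}\!:$, and vacuum modes drop out of normally ordered averages. Hence $P=\langle:\!e^{-2T\hat f^\dagger\hat f}\!:\rangle=\langle q^{\hat n}\rangle$, with $0^0=1$.

From Eq.~(\ref{modes}),
\[
\partial_\varphi\hat f=-\tfrac i2\cos2\chi\,\hat f+\tfrac v2\,\hat g,
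\]
so $\partial_\varphi(\hat f^\dagger\hat f)=\frac v2(\hat g^\dagger\hat f+\hat f^\dagger\hat g)$. Differentiating inside the normal ordering gives Eq.~(\ref{signal}). On the subspace with $M$ photons the derivative is $O(M)$, so termwise differentiation is justified for finite $N$.

\emph{Proof of Eq.~(\ref{main}).} Both operators in Eq.~(\ref{signal}) conserve the total photon number. We may therefore replace the input by a mixture, with weights $\pi_k$, of pure states with definite photon numbers $M_k$, where $\sum_k\pi_kM_k=N$.

Take one such state, $\sum_{n=0}^M\psi_n|M-n\rangle_g|n\rangle_f$, with signal $P_k$. Then
\begin{align}
|\partial_\varphi P_k|&\le2Tv\sum_n\sqrt{(M-n)(n+1)}\,s^n|\psi_n\psi_{n+1}|\nonumber\\
&\le v\sqrt M\;2T\sum_n\sqrt{n+1}\,s^n|\psi_n\psi_{n+1}|.\label{block}
\end{align}
Define a single-mode state by $\tilde\psi_n=\pm|\psi_n|$, choosing the signs successively so that $q^n\tilde\psi_n\tilde\psi_{n+1}\ge0$. This state has $p=P_k$, and the last line of Eq.~(\ref{block}) equals $v\sqrt M\,w$. The definition of $C$ then gives $|\partial_\varphi P_k|^2\le v^2M_kC(1-P_k^2)$.

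By the Cauchy-Schwarz inequality and $\sum_k\pi_kP_k^2\ge P^2$,
\begin{equation}
|\partial_\varphi P|^2\le v^2CN\sum_k\pi_k(1-P_k^2)\le v^2CN(1-P^2).\label{CS}
\end{equation}
This is Eq.~(\ref{main}).

\emph{Proof of Eq.~(\ref{CJ}).} Let $\hat B=T(q^{\hat n}\hat f+\hat f^\dagger q^{\hat n})$ and $\hat D_t=1-tq^{\hat n}$. For $|t|<1$, $\hat D_t$ is positive with a bounded inverse. A phase rotation of $\sigma$ leaves $p$ unchanged and makes $w=\langle\hat B\rangle\ge0$.

The identity $(1-tp)^2-(1-t^2)(1-p^2)=(t-p)^2$ shows that
\begin{equation}
\sqrt{R(\sigma)}=\max_{|t|<1}\sqrt{1-t^2}\,\frac{\langle\hat B\rangle}{\langle\hat D_t\rangle},\label{Ray}
\end{equation}
with the maximum at $t=p$. We now exchange the suprema over $\sigma$ and $t$. At fixed $t$, the supremum over $\sigma$ is the top of the spectrum of $\sqrt{1-t^2}\,\hat D_t^{-1/2}\hat B\hat D_t^{-1/2}$. Up to signs of the basis vectors, this operator is $J(t)$. Its spectrum is symmetric about zero, so the top equals $\|J(t)\|$.

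We have $j_0^2=T^2(1+t)/(1-tq)$. The entries with $n\ge1$ are continuous on $[-1,1]$, vanish at $t=\pm1$, and tend to zero uniformly in $t$ as $n\to\infty$. Thus $J(t)$ is compact and norm-continuous on $[-1,1]$, which proves Eq.~(\ref{CJ}). At the endpoints, $J(-1)=0$ and $\|J(1)\|^2=T$. In particular $C\ge T$.

\emph{The optimal state.} If $C>T$, the maximum in Eq.~(\ref{CJ}) occurs at some $|t|<1$. By compactness, the quotient in Eq.~(\ref{Ray}) then has a maximizing vector $\psi^\star$. It satisfies $\sqrt{1-t^2}\,\hat B\psi^\star=\sqrt C\,\hat D_t\psi^\star$, which is Eq.~(\ref{rec}). Conversely, any pure state with $R=C$ and $w>0$ maximizes that quotient at $t=p$, so it also obeys Eq.~(\ref{rec}).

Let $M_n=\sup_{k\ge n}|\psi_k|$ for a normalized solution. Since $1-tq^n\ge1-|t|$ and $s<1$, Eq.~(\ref{rec}) gives $M_n\le\delta_nM_{n-1}$ with $\delta_n\to0$. Therefore
\begin{equation}
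\sum_n\lambda^n|\psi_n|^2<\infty\quad\text{for every }\lambda>0.\label{decay}
\end{equation}
In particular $n^\star$ is finite. Equation~(\ref{product}) with $|\alpha|^2=N-n^\star$ gives the lower bound in Eq.~(\ref{sandwich}). This completes the proof of Result 1.

\section{Derivation of the threshold and the low-loss bounds}\label{aB}

We use the classical chain-sequence criterion~\cite{Chihara}. Suppose that numbers $x_n\in[0,1]$ and $A>0$ satisfy
\begin{equation}
j_n^2\le A\,(1-x_n)\,x_{n+1}\quad\text{for all }n\ge0.\label{chain}
\end{equation}
Then $\|J\|^2\le A$. Indeed, for any vector $z$,
\[
2j_n|z_nz_{n+1}|\le\sqrt A\left[(1-x_n)|z_n|^2+x_{n+1}|z_{n+1}|^2\right],
\]
and summing over $n$ gives $|\langle z,Jz\rangle|\le\sqrt A\,\|z\|^2$.

\emph{The case $T=2/3$.} Here $q=-1/3$, and Eq.~(\ref{jn}) gives
\begin{gather*}
\frac{j_0^2}T=\frac{2(1+t)}{3+t},\qquad
\frac{j_1^2}T=\frac{4(1-t^2)}{(3+t)(9-t)},\\
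\frac{j_2^2}T=\frac{6(1-t^2)}{(9-t)(27+t)}.
\end{gather*}
For $n\ge3$ it gives $j_n^2/T\le\frac23(n+1)9^{-n}(27/26)^2<1/4$. Choose $A=T$ and
\[
x_0=0,\quad x_1=\frac{2(1+t)}{3+t},\quad x_2=\frac{4(1+t)}{9-t},\quad x_{n\ge3}=\frac12.
\]
All of these lie in $[0,1]$ for $|t|\le1$. Equation~(\ref{chain}) holds with equality for $n=0$ and $n=1$. For $n=2$ we have $1-x_2=5(1-t)/(9-t)$, so it reduces to $6(1+t)/(27+t)\le5/2$, which is true. For $n\ge3$ it follows from $j_n^2/T<1/4$. Hence $C(2/3)=2/3$.

\emph{The case $T<2/3$.} Write $T=\eta T_0$ with $T_0=2/3$. Let $\sigma'$ be the state $\sigma$ after a loss channel of transmittance $\eta$. This channel replaces $\hat f$ by $\sqrt\eta\hat f$ in normally ordered averages. Hence $p_{T_0}(\sigma')=p_T(\sigma)$ and $w_{T_0}(\sigma')=w_T(\sigma)/\sqrt\eta$. It follows that $R_T(\sigma)=\eta R_{T_0}(\sigma')\le T$, so $C(T)=T$. Equations~(\ref{main}) and (\ref{SNL}) then give $F_{\max}=F_{\rm SNL}$.

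\emph{Lower bounds for $T>2/3$.} The state in Eq.~(\ref{cat}) has amplitudes
\[
\psi_n=(-1)^{n(n-1)/2}e^{-\beta^2/2}\beta^n/\sqrt{n!}.
\]
The product $\psi_n\psi_{n+1}$ has sign $(-1)^n$. Summing the series gives $p=e^{-2T\beta^2}$ and $w=2T\beta e^{-2\epsilon\beta^2}$, which proves Eq.~(\ref{Fcat}).

Put $u=4T\beta^2$ and $\delta=(3T-2)/2T$. Then
\begin{equation}
R=T\,\frac{u/2}{\sinh(u/2)}\,e^{\delta u}\ge Te^{\delta u-u^2/24},
\end{equation}
where we used $\sinh x\le xe^{x^2/6}$. The choice $u=12\delta$ gives Eq.~(\ref{above}). The choice $\beta^2=1/(4\epsilon)$ gives $R=T^2/[e\epsilon(1-e^{-T/\epsilon})]$, and hence the lower bound in Eq.~(\ref{bracket}).

\emph{Upper bound for $T>2/3$.} Now $q=-s$ with $s=T-\epsilon$. Set $y=tq^n$, so that $|y|\le|t|$. Since $1+sy-T(1+y)=\epsilon(1-y)\ge0$,
\[
(1-tq^n)(1-tq^{n+1})=(1-y)(1+sy)\ge T(1-t^2).
\]
Therefore $j_n^2\le T(n+1)s^{2n}$.

Let $\ell=\ln(1/s)$, $\mu=1/(2\ell)$ and $x_n=n/(n+\mu)$. Then $(1-x_n)x_{n+1}\ge\mu(n+1)/(n+\mu+\frac12)^2$, so Eq.~(\ref{chain}) holds with
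\begin{equation}
A=\frac T\mu\sup_n\,s^{2n}\left(n+\mu+\tfrac12\right)^2\le\frac{2T}{es\ell}.
\end{equation}
The last step uses $\max_{x>0}x^2e^{-2\ell x}=(e\ell)^{-2}$. Finally $\ell=2\,{\rm artanh}(\epsilon/T)\ge2\epsilon/T$, so $C\le T^2/(e\epsilon s)$. This completes the proof of Result 2.

\section{Twin-number states and parity detection at both ports}\label{aC}

\emph{Reduction.} As in Appendix~\ref{aA}, a twin-number state acts as a mixture of the states $|n,n\rangle$. By convexity, it suffices to bound $F$ for each $n\ge1$.

The signal of $|n,n\rangle$ depends on $\hat f$ only through the weight of $\hat a$ in it, which is $(1-v\cos\varphi)/2$. It thus equals the symmetric-noise signal at a phase $\varphi'$ with $\cos\varphi'=v\cos\varphi$. Since $|d\varphi'/d\varphi|\le v$, it is enough to treat $v=L=1$.

In that case $\hat f=\hat a\sin(\varphi/2)+\hat b\cos(\varphi/2)$. The operator $q^{\hat n}$ acts on $(\hat a^\dagger,\hat b^\dagger)$ by a symmetric matrix with determinant $q$ and off-diagonal entry $-T\sin\varphi$. Put $Y=T^2\sin^2\varphi$ and $X=q+Y$. Expanding the image of $(\hat a^\dagger\hat b^\dagger)^n$ gives the signal
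\begin{equation}
P_n=\sum_{k=0}^n\binom nk^2X^{n-k}Y^k.\label{Pn}
\end{equation}

\emph{The case $T=1/2$.} Here $P_n=\zeta_n\xi^n$, where $\zeta_n=4^{-n}\binom{2n}n$ and $\xi=\sin^2\varphi$. Thus
\begin{equation}
F=\frac{4n^2\zeta_n^2\,\xi^{2n-1}(1-\xi)}{1-\zeta_n^2\xi^{2n}}.
\end{equation}
For $n=1$ this is at most $(1/4)/(3/4)=1/3$. For $n\ge2$ we use $\zeta_n^2\le1/(\pi n)$, $\zeta_n\le3/8$, and
\[
\xi^{2n-1}(1-\xi)\le\frac1{2n}\left(1-\frac1{2n}\right)^{2n-1}\le\frac{27}{128n}.
\]
These give $F\le54/(55\pi)<1/3$.

\emph{General $T$.} The Legendre generating function applied to Eq.~(\ref{Pn}) gives
\begin{align*}
\sum_nP_nz^n&=\left[1-2(q+2Y)z+q^2z^2\right]^{-1/2}\\
&=\left[(1-\lambda_+z)(1-\lambda_-z)\right]^{-1/2},
\end{align*}
where $\lambda_\pm=(\sqrt Y\pm\sqrt X)^2$. Differentiating in $Y$ gives
\begin{equation}
\partial_YP_n=2\sum_{k=0}^{n-1}\omega_{n-1-k}\,\omega_k\,\lambda_+^{n-1-k}\lambda_-^k.\label{dY}
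\end{equation}
Here $\omega_k$ are the Taylor coefficients of $(1-z)^{-3/2}$. They obey $\omega_k/\omega_{k-1}=(2k+1)/2k$, so they increase and, by induction, $\omega_k^2\le2k+1$.

Let $\kappa=\min(T/2,\,1-\sqrt s)$ and $\Lambda=1-\kappa\cos^2\varphi$, so that $\Lambda\ge\sqrt s$. We claim that $|\lambda_+|\le\Lambda$ and $|\lambda_-|\le s$. If $X<0$, then $|\lambda_\pm|=s$ and the claim holds. If $X\ge0$, then $X=\epsilon^2-T^2\cos^2\varphi\le\epsilon^2$, so
\[
\sqrt{\lambda_+}\le T|\sin\varphi|+\epsilon\le1-\tfrac T2\cos^2\varphi\le\Lambda\le1.
\]
In this case $\lambda_-\le s$ follows from $\lambda_-\le\lambda_+$ and $\lambda_+\lambda_-=s^2$.

Equation~(\ref{dY}) now yields
\[
|\partial_YP_n|\le2\sqrt{2n-1}\,\Lambda^{n-1}(1-\sqrt s)^{-3/2}.
\]
Also $|\partial_\varphi Y|^2\le4T^4\cos^2\varphi=4T^4(1-\Lambda)/\kappa$, and $(2n-1)\Lambda^{2n-2}(1-\Lambda)\le1-\Lambda^{2n-1}\le1$. Hence
\[
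(\partial_\varphi P_n)^2\le\frac{16T^4}{\kappa(1-\sqrt s)^3}.
\]
The probability that mode $f$ is empty is $\zeta_n\xi^n\le1/2$. Therefore $|P_n|\le(1+s)/2$ and $1-P_n^2\ge(1-s)/2$. Result 3 follows with the unoptimized constant
\begin{equation}
K(T)=\frac{32T^4}{\kappa\,(1-\sqrt s)^3(1-s)}.
\end{equation}

\emph{Proof of Result 4.} Set $L=1$ and first take $T=1/2$. By convexity, consider a pure state $\sum_n\psi_n|M-n\rangle_g|n\rangle_f$ with $M\ge1$. The two parity signals are $P_f=|\psi_0|^2$ and $P_g=|\psi_M|^2$. The product of the two parities has mean $q^M=0$.

With $S_\pm=P_f\pm P_g$, the four outcomes have probabilities $(1\pm S_+)/4$ and $(1\pm S_-)/4$. Writing a prime for $\partial_\varphi$, their Fisher information is
\begin{equation}
F_2=\frac{S_+'^2}{2(1-S_+^2)}+\frac{S_-'^2}{2(1-S_-^2)},
\end{equation}
where a term with vanishing denominator is omitted. Equation~(\ref{block}) and its analog for $g$ give $|P_f'|\le\sqrt M|\psi_0\psi_1|$ and $|P_g'|\le\sqrt M|\psi_M\psi_{M-1}|$.

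For $M\ge2$, both $|\psi_1|^2$ and $|\psi_{M-1}|^2$ are at most $1-S_+$. Hence $S_+'^2+S_-'^2\le2MS_+(1-S_+)$. Since $|S_-|\le S_+\le1$,
\[
F_2\le\frac{MS_+}{1+S_+}\le\frac M2.
\]
For $M=1$ we have $S_+\equiv1$ and $S_-'^2\le4|\psi_0\psi_1|^2=1-S_-^2$, so $F_2\le1/2$. Averaging over $M$ gives $F_2\le N/2$.

For $T<1/2$, a factor $2T$ of the symmetric transmittance can be moved to the input, where it reduces the mean photon number to $2TN$. This gives $F_2\le TN$.

For the input $|1,1\rangle$, both parities are odd with probability $T^2\cos^2\varphi$. This outcome alone contributes $4T^2\sin^2\varphi$ to $F_2$. For $T>1/2$ and $\varphi$ near $\pi/2$, this exceeds $TN=2T$.

\section{Derivation of the Gaussian bound}\label{aD}

\emph{One mode.} Take a pure Gaussian state of $f$ with squeezing $r$, in units where the vacuum covariance is the identity. After transmittance $T$, its covariance matrix $V$ has the eigenvalues $V_\pm$ of Eq.~(\ref{V}). Let $\bm d$ be its mean after the loss. The parity is proportional to the Wigner function at the origin, so
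\[
p=\sqrt m\,e^{-y/2},\qquad y=\bm d^{\sf T}V^{-1}\bm d.
\]
A small displacement $\delta\beta$ of the input changes $p$ by $-2\,{\rm Re}(w\,\delta\beta^*)$ and changes $\bm d$ by $2\sqrt T({\rm Re}\,\delta\beta,{\rm Im}\,\delta\beta)$. Therefore
\[
|w|^2=T|\nabla_{\bm d}\,p|^2=Tp^2|V^{-1}\bm d|^2\le Tp^2y/V_-,
\]
with equality when $\bm d$ lies along the squeezed axis. This gives
\begin{equation}
R\le\frac T{V_-}\,\frac{y\,me^{-y}}{1-me^{-y}}.
\end{equation}
For $m<1$, the last fraction is largest when $me^{-y}=1-y$, where it equals $1-y=h(m)$. For $m=1$ its supremum is $h(1)=1$. The function $h(m)/V_-$ is continuous in $r$, equals $1$ at $r=0$, and vanishes as $r\to\infty$. Thus $C_G$ is the supremum of $R$ over pure Gaussian states.

Since $\sqrt{1-p^2}$ is concave, the inequality $|w|^2\le C_G(1-p^2)$ extends to mixtures of pure Gaussian states. These include all mixed Gaussian states.

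\emph{Two modes.} Insert the coherent-state resolution of the identity for mode $g$. This gives
\[
2T\langle\hat g^\dagger q^{\hat n}\hat f\rangle=\int d^2\alpha\,Q(\alpha)\,\alpha^*\,w(\sigma_\alpha).
\]
Here $Q$ is the heterodyne distribution of $g$, and $\sigma_\alpha$ is the conditional state of $f$. If the input is a mixture of Gaussian states, so is each $\sigma_\alpha$. Furthermore, $\int Q\,|\alpha|^2=\langle\hat g\hat g^\dagger\rangle\le N+1$ and $\int Q\,p(\sigma_\alpha)=P$. The Cauchy-Schwarz argument of Eq.~(\ref{CS}) now gives Eq.~(\ref{Gbound}). Equation~(\ref{product}) shows that the coefficient $C_G$ is approached at large $N$.

\emph{Strict gap.} Suppose $T>2/3$ and $C_G=C$. Then $C_G>T$, so the maximum in Eq.~(\ref{CG}) is attained by a pure Gaussian state with $r>0$. This state has $R=C$ and must satisfy Eq.~(\ref{decay}). However, the Bargmann function of $\lambda^{\hat n/2}|\psi\rangle$ is the exponential of a quadratic whose leading coefficient has modulus $\frac12\lambda\tanh r$. Such a function is not normalizable when $\lambda\tanh r\ge1$. This contradiction proves $C_G<C$.

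\emph{Low loss.} From $V_+\ge T^2/(V_--\epsilon)$ we obtain $\epsilon/V_-\le1-T^2m$. Hence
\[
C_G\le\frac T\epsilon\max_m\,h(m)(1-T^2m)\le\frac T\epsilon\left(\gamma+1-T^2\right),
\]
which is the first part of Eq.~(\ref{Gexp}).

Conversely, fix $z>0$ and choose $Te^{-2r}=\epsilon z$. As $T\to1$, we have $m\to z/(1+z)$, while $\epsilon/V_-=1/(1+z)$. Optimizing over $z$ gives $\epsilon C_G\to\gamma$. Together with $\epsilon C\to1/e$, this completes the proof of Result 5. The maximum in Eq.~(\ref{gamma}) lies at the root $h\approx0.2855$ of $h(2-h)e^{1-h}=1$.

\end{document}
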